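\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{bm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{assm}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bl}{\bm{\lambda}}

\begin{document}
\title{Optimal Monitoring Technology:\\ A Short Proof at Fixed Wages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A principal who pays for information must decide how to group performance data into ratings. Li and Yang (2020) show that optimal ratings are convex in likelihood ratios, by solving for optimal wages and estimating how wages respond when the ratings are perturbed. We give a short proof that does neither. Swapping equally likely sets of data between two ratings costs nothing, so at an optimum it cannot make the incentive constraint slack. This yields their main theorem in full, without multipliers, derivatives or concavity of utility. One separating hyperplane carries the argument to multiple agents and multiple actions. There it removes compactness assumptions and identifies a condition on ties that the original statements need.
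\end{abstract}

\section{Introduction}\label{sec_introduction}
Firms record much more about their employees than they can use in setting pay, and so they compress the record into a few ratings. \cite{liyang}, hereafter LY, ask how this should be done under moral hazard. Their principal partitions the performance data, attaches a wage to each cell, and bears a monitoring cost that depends on the probabilities of the cells.

The main theorem of LY (their Theorem 1) says that every optimal partition sorts the data by likelihood ratio, and that wages rise strictly from zero along the ratings.\footnote{References to LY use the numbering of arXiv:1810.11471.} Its proof rests on three lemmas: a first-order condition for wages, an ordering of the cells, and a construction of small sets with a prescribed average likelihood ratio. It then considers two perturbations of the partition, builds wage profiles that restore the incentive constraint, and compares the first-order expansions of their costs.

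Our proof uses one swap and leaves wages where they are. The incentive constraint binds in \emph{every} optimal contract, since otherwise wages could be scaled down. If two sets of data are rated in the wrong order, swapping equally likely parts of them gives a contract with the same cost and a slack constraint, which is a contradiction. The swap need not be small and its effect is computed exactly. The complete proof is in Section \ref{sec_proof_main}.

We then treat the two extensions in LY. With several incentive constraints, a swap produces a vector of gains. Swaps on disjoint sets can be made together, so no convex combination of these vectors is positive in every coordinate. A separating hyperplane then supplies the direction in which data are sorted. This one lemma gives convex polygons for multiple agents and cutoffs in a weighted likelihood ratio for multiple actions, again without calculus. Both descriptions require that ties have probability zero. The hypotheses of LY's Theorems 3 and 5 do not ensure this, and we show by example that those descriptions can then fail. The main theorem needs no such amendment.

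\subsection{Related Literature}\label{sec_literature}
The closest argument is in LY themselves. In the example of their Section 3.1, after solving for wages, they observe informally that supermodularity favors reshuffling data at fixed cell probabilities. The idea of the swap is therefore theirs, and behind it are the lemma of \cite{np} and the rearrangement inequality \citep{hlp}. LY turn to a Lagrangian proof because, with several constraints, the direction of sorting is unknown and wages respond through the multipliers. Our contribution is to show that the swap gives a complete proof with no solution of the wage problem, and that neither obstacle prevents its extension.

Obtaining weights by separation is standard in the generalized Neyman--Pearson theory of \cite{dw} and \cite{cs}, which relies on the convexity of ranges of vector measures (see \citealp{dww}). We avoid that theorem by superposing finitely many disjoint swaps, as is done with needle variations in optimal control \citep{pontryagin}. For finite sets, optimal partitions into intervals and into parts with disjoint convex hulls are studied by \cite{cor} and \cite{bhr}.

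In contract theory, it is a familiar device to relax an incentive constraint at no cost and then lower pay; see, e.g., the proof of Lemma 1 in \cite{gs}. \cite{saig} and \cite{jeong} connect optimal contracts with two payment levels to the Neyman--Pearson lemma, in models without LY's monitoring cost.

\bigskip

Section \ref{sec_baseline} recalls the model and Section \ref{sec_analysis} proves the main theorem. Sections \ref{sec_multiagent} and \ref{sec_multidev} state the extensions, which are proved in Appendix \ref{sec_proof}, and Section \ref{sec_conclusion} concludes. Appendix \ref{sec_online}, on which no theorem depends, recovers the Lagrange multipliers and gives the example on ties.

\section{Baseline Model}\label{sec_baseline}
\paragraph{Primitives} An agent privately chooses effort $a\in\{0,1\}$, where high effort costs $c>0$ and low effort is free. A wage $w\geq 0$ gives him utility $u(w)$, with $u(0)=0$. LY assume $u'>0$ and $u''<0$. We need only that $u$ is strictly increasing on $\R_+$ and continuous on $(0,\infty)$.

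Performance data $\omega$ lie in a Euclidean space $\Omega$ and have an everywhere positive density $p_a$ under effort $a$. All sets are Borel. We write $P$ and $\E$ for probability and expectation under the effort to be induced, here $a=1$. Since $P$ has a density, a set $A$ has subsets of every probability in $[0,P(A)]$: intersect $A$ with a moving half-space.

\paragraph{Incentive contract} A contract consists of a \emph{monitoring technology}, which is a partition $A_1,\dots,A_N$ of $\Omega$ into $N\leq K$ cells of positive probability, and wages $w_1,\dots,w_N\geq 0$. The bound $K\geq 2$ is given. The agent receives $w_n$ when $\omega\in A_n$.

\paragraph{Implementation cost} With $\pi_n=P(A_n)$, a contract costs the principal
\begin{equation}\label{eqn_cost}
\sum_{n=1}^N \pi_n w_n+\mu\cdot h(\pi_1,\dots,\pi_N,0,\dots,0),
\end{equation}
where $\mu>0$ and $h$ is a nonnegative function on probability vectors of length $K$.

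\begin{assm}\label{assm_mc}
The function $h$ is symmetric, and it falls strictly when two positive entries are replaced by their sum and zero.
\end{assm}

\paragraph{The principal's problem} Let $Z=1-p_0/p_1$. Then $Z<1$, $\E|Z|\leq 2$ and $\E Z=0$. High effort is incentive compatible if
\begin{equation}\label{eqn_ic}
\tag{IC} \sum_{n=1}^N u(w_n)\int_{A_n} Z\,dP\geq c.
\end{equation}
A contract is \emph{optimal} if it minimizes \eqref{eqn_cost} subject to \eqref{eqn_ic}. A constant wage violates \eqref{eqn_ic}, so in an optimal contract $N\geq 2$ and some wage is positive.

\section{Analysis}\label{sec_analysis}
\subsection{Preview}\label{sec_preview}
\begin{example}
As in LY's leading example, let $u(w)=\sqrt{w}$ and let $Z$ be uniform on $[-1/2,1/2]$. Suppose a contract pays $w$ on $\{0\leq Z<1/4\}$ and nothing elsewhere. The left-hand side of \eqref{eqn_ic} is $\sqrt{w}/32$. Paying $w$ on the equally likely set $\{Z\geq 1/4\}$ changes neither term of \eqref{eqn_cost} and raises the left-hand side to $3\sqrt{w}/32$. The principal can now cut the wage to $w/9$. We have ruled out the first contract without knowing what the best wage is.
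\end{example}

\subsection{Main Result}\label{sec_main}
As in LY, statements about cells are understood to hold after a null set is removed from $\Omega$.

\begin{defn}\label{defn_convex}
Let $Y$ be a scalar- or vector-valued function on $\Omega$. A set $A$ is \emph{$Y$-convex} if it contains every $\omega$ for which $Y(\omega)$ lies on the open segment between two distinct points of $Y(A)$.
\end{defn}

The next theorem is Theorem 1 of LY. For the second part they also assume that $Z(\Omega)$ is connected, which we do not need.

\begin{thm}\label{thm_main}
Under Assumption \ref{assm_mc}, the cells of any optimal contract are $Z$-convex and can be labeled so that $0=w_1<\dots<w_N$. If the distribution of $Z$ is atomless, then there exist $\inf Z(\Omega)=\widehat z_0<\widehat z_1<\dots<\widehat z_N=\sup Z(\Omega)$ such that $A_n=\{\omega: Z(\omega)\in[\widehat z_{n-1},\widehat z_n)\}$ for all $n$.
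\end{thm}

\subsection{Proof}\label{sec_proof_main}
\paragraph{Step one} We first rule out three kinds of waste.

\begin{lem}\label{lem_waste}
Under Assumption \ref{assm_mc}, in every optimal contract (i) \eqref{eqn_ic} binds, (ii) different cells pay different wages, and (iii) the lowest wage is zero.
\end{lem}

\begin{proof}
If (i) fails, multiply all wages by a number slightly below one. If (ii) fails, merge two cells with the same wage. If (iii) fails, lower the wages so that every $u(w_n)$ falls by the same small amount; this does not affect \eqref{eqn_ic}, because $\E Z=0$. In each case \eqref{eqn_ic} still holds and the cost falls strictly.
\end{proof}

\paragraph{Step two} Take an optimal contract and label its cells so that $0=w_1<\dots<w_N$. We claim that
\begin{equation}\label{eqn_sorted}
\esssup_{A_n} Z\leq \essinf_{A_{n+1}} Z\qquad\text{for all } n<N.
\end{equation}
If not, then for some $n$ and $t$ both $A_n\cap\{Z>t\}$ and $A_{n+1}\cap\{Z<t\}$ have positive probability. Take a subset $B$ of the first and a subset $C$ of the second with $P(B)=P(C)>0$, and \emph{swap} them: move $B$ to $A_{n+1}$ and $C$ to $A_n$. Cell probabilities and wages are unchanged, and hence so is the cost. The left-hand side of \eqref{eqn_ic} rises by
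\[
\bigl(u(w_{n+1})-u(w_n)\bigr)\left(\int_B Z\,dP-\int_C Z\,dP\right)>0.
\]
The new contract is thus optimal and has a slack constraint, contrary to Lemma \ref{lem_waste}(i).

\paragraph{Step three} Put $\widehat z_0=\inf Z(\Omega)$, $\widehat z_N=\sup Z(\Omega)$ and $\widehat z_n=\esssup_{A_n}Z$ for $0<n<N$. By \eqref{eqn_sorted}, these numbers are nondecreasing and, after a null set is removed, $\widehat z_{n-1}\leq Z\leq \widehat z_n$ on $A_n$ for every $n$. Since the cells cover $\Omega$,
\[
\{\widehat z_{n-1}<Z<\widehat z_n\}\subset A_n\subset\{\widehat z_{n-1}\leq Z\leq\widehat z_n\}.
\]
Hence $A_n$ is $Z$-convex. If $Z$ is atomless, the outer two sets differ by a null set, and $P(A_n)>0$ forces $\widehat z_{n-1}<\widehat z_n$. This proves Theorem \ref{thm_main}. \qed

\section{Extension: Multiple Agents}\label{sec_multiagent}
\subsection{Setup}
There are two agents, with utilities $u_i$ and effort costs $c_i>0$ as in Section \ref{sec_baseline}. The data have a positive density $p_{a_1a_2}$, and the principal wants both agents to work. Let $\bZ=(Z_1,Z_2)$, where $Z_1=1-p_{01}/p_{11}$ and $Z_2=1-p_{10}/p_{11}$. Cell $A_n$ pays $w_{i,n}\geq 0$ to agent $i$. An optimal contract minimizes \eqref{eqn_cost}, with $w_n=w_{1,n}+w_{2,n}$, subject to
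\begin{equation}\label{eqn_ici}
\tag{IC$_i$} \sum_{n=1}^N u_i(w_{i,n})\int_{A_n}Z_i\,dP\geq c_i,\qquad i=1,2.
\end{equation}

\subsection{Analysis}
Say that a line in $\R^2$ \emph{separates} two cells if $\bZ$ maps them into opposite closed half-planes bounded by that line. An \emph{open convex polygon} is a finite intersection of open half-planes.

\begin{thm}\label{thm_multiagent}
Under Assumption \ref{assm_mc}, any two cells of an optimal contract are separated by a line. If $P(\bZ\in L)=0$ for every line $L$, then there are disjoint open convex polygons $Q_1,\dots,Q_N$ with $A_n=\{\omega:\bZ(\omega)\in Q_n\}$, and in particular the cells are $\bZ$-convex.
\end{thm}

\begin{proof}
See Appendix \ref{sec_proof_multiagent}.
\end{proof}

This corresponds to Theorem 3 of LY, without their assumptions that $\bZ(\Omega)$ is compact and connected. The condition on lines holds whenever $\bZ$ has a density. LY ask only that $\bZ$ be atomless, which is not enough (Appendix \ref{sec_ties}).

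\paragraph{Proof sketch} Swaps between two given cells matter only to the agents whose wages differ between those cells. No collection of such swaps can strictly relax the constraints of all these agents. The gains from swaps can therefore be separated from the positive orthant. The separating weights, multiplied by the agents' utility differences, form the normal to the required line.

\section{Extension: Multiple Actions}\label{sec_multidev}
A single agent now has finitely many actions $a$, with costs $c(a)$ and positive densities $p_a$. The principal wants the action $a^*$, which is strictly more costly than every action in the set $\mathcal D$ of alternatives. Let $Z_a=1-p_a/p_{a^*}$ and $\bZ=(Z_a)_{a\in\mathcal D}$, and write $Z_{\bl}=\bl\cdot\bZ$. An optimal contract minimizes \eqref{eqn_cost} subject to
\begin{equation}\label{eqn_ica}
\tag{IC$_a$} \sum_{n=1}^N u(w_n)\int_{A_n}Z_a\,dP\geq c(a^*)-c(a),\qquad a\in\mathcal D.
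\end{equation}

\begin{thm}\label{thm_multidev}
Under Assumption \ref{assm_mc}, for any optimal contract there is a nonzero $\bl\in\R_+^{\mathcal D}$ such that the cells are $Z_{\bl}$-convex and can be labeled so that $0=w_1<\dots<w_N$. If the distribution of $Z_{\bl}$ is atomless, then there exist $-\infty\leq\widehat z_0<\dots<\widehat z_N<\infty$ such that $A_n=\{\omega: Z_{\bl}(\omega)\in[\widehat z_{n-1},\widehat z_n)\}$ for all $n$.
\end{thm}

\begin{proof}
See Appendix \ref{sec_proof_multidev}.
\end{proof}

The first part is that of LY's Theorem 5, without their assumption that each $Z_a(\Omega)$ is compact. For the second part, LY require each $Z_a$ to be atomless rather than $Z_{\bl}$. That is not enough in general (Appendix \ref{sec_ties}), although it is enough in their application to two tasks.\footnote{There $Z_{\bl}=(\lambda_{01}+\lambda_{00}(1-Z_2))Z_1+(\lambda_{10}+\lambda_{00})Z_2$, where $Z_1,Z_2<1$ are independent and atomless. Either the coefficient of $Z_1$ is positive for every value of $Z_2$, or $Z_{\bl}=\lambda_{10}Z_2$ with $\lambda_{10}>0$. In both cases $Z_{\bl}$ is atomless.}

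\section{Conclusion}\label{sec_conclusion}
The shape of optimal ratings follows from two features of the model: data can be swapped between ratings for free, and slack in the incentive constraints can be turned into lower pay. We have not used or revisited LY's separate theorems on the existence of optimal contracts. A question that our method leaves open is what survives when the monitoring cost depends on the contents of the cells, so that swaps are no longer free.

\appendix

\section{Omitted Proofs}\label{sec_proof}
The three changes in the proof of Lemma \ref{lem_waste} remain available in both extensions, the first and third being applied to one agent at a time. Thus, in every optimal contract, each agent has a binding incentive constraint, different cells pay different wage vectors, and each agent's lowest wage is zero.

A \emph{reshuffle} of disjoint sets $A_1,\dots,A_N$ is a partition $A_1',\dots,A_N'$ of their union with $P(A_n')=P(A_n)$ for all $n$. Reshuffling cells at fixed wages does not change the cost. Inequalities between vectors are coordinatewise, and $x\gg0$ means that every coordinate of $x$ is positive.

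\subsection{Useful Lemma}
The next lemma is the vector form of Step two. It uses the separating hyperplane theorem: if $S,T\subset\R^m$ are disjoint, nonempty and convex, then some $\bl\neq0$ satisfies $\bl\cdot s\leq\bl\cdot t$ for all $s\in S$ and $t\in T$.

\begin{lem}\label{lem_sort}
Let $A_1,\dots,A_N$, $N\geq 2$, be disjoint sets of positive probability, let $v_1<\dots<v_N$, and let $\bY:\Omega\to\R^m$ be integrable. Suppose no reshuffle strictly raises every coordinate of $V=\sum_n v_n\int_{A_n}\bY\,dP$. Then there is a nonzero $\bl\in\R^m_+$ such that
\[
\esssup_{A_n}\bl\cdot\bY\leq\essinf_{A_{n+1}}\bl\cdot\bY\qquad\text{for all }n<N.
\]
\end{lem}

\begin{proof}
Let $G\subset\R^m$ be the nonempty set of differences $x-y$ such that, for some $n<N$, both $A_n\cap\{\bY\geq x\}$ and $A_{n+1}\cap\{\bY\leq y\}$ have positive probability. Swapping subsets of these two sets, each of probability $\delta/(v_{n+1}-v_n)$, raises $V$ by at least $\delta(x-y)$.

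Suppose a finite convex combination $\sum_l\alpha_lg_l$ of points of $G$ is $\gg0$. For each $l$, make the swap for $g_l$ with $\delta=\epsilon\alpha_l$. When $\epsilon>0$ is small, the finitely many subsets involved can be chosen one after another so as to be disjoint. Then $V$ rises by at least $\epsilon\sum_l\alpha_lg_l\gg0$, contrary to the hypothesis. Hence the convex hull of $G$ misses the open positive orthant, and some $\bl\neq0$ satisfies $\bl\cdot g\leq\bl\cdot p$ for all $g\in G$ and $p\gg0$. Letting one coordinate of $p$ grow shows that $\bl\geq0$, and letting $p\to0$ shows that $\bl\cdot g\leq0$ on $G$.

If the conclusion fails for this $\bl$, then for some $n$ and $t$ both $A_n\cap\{\bl\cdot\bY>t\}$ and $A_{n+1}\cap\{\bl\cdot\bY<t\}$ have positive probability. The first is covered by the countably many sets $\{\bY\geq x\}$ with $x\in\mathbb Q^m$ and $\bl\cdot x>t$. The second is covered by the sets $\{\bY\leq y\}$ with $y\in\mathbb Q^m$ and $\bl\cdot y<t$. Some such pair therefore has $x-y\in G$ and $\bl\cdot(x-y)>0$, a contradiction.
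\end{proof}

\subsection{Proof of Theorem \ref{thm_multiagent}}\label{sec_proof_multiagent}
\begin{proof}
Fix $j<k$. The set $I=\{i:w_{i,j}\neq w_{i,k}\}$ is nonempty. Put $\Delta_i=u_i(w_{i,k})-u_i(w_{i,j})$ and $\bY=(\Delta_iZ_i)_{i\in I}$. A reshuffle of $A_j,A_k$ leaves the constraints of agents outside $I$ unchanged, and changes the left-hand sides of the others by $\int_{A_k'}\bY\,dP-\int_{A_k}\bY\,dP$. This vector is never $\gg0$, or we would have an optimal contract in which some agent has no binding constraint.

Apply Lemma \ref{lem_sort} to these two sets with $(v_1,v_2)=(0,1)$. It gives $\bl\neq0$ and a real $t$ such that $\sum_{i\in I}\lambda_i\Delta_iZ_i$ is almost surely at most $t$ on $A_j$ and at least $t$ on $A_k$. Since some $\lambda_i\Delta_i\neq0$, this defines a separating line.

Now suppose lines have probability zero, and remove the data that $\bZ$ maps into one of these finitely many lines. Let $Q_n$ be the intersection of the $N-1$ open half-planes on the side of $A_n$. The $Q_n$ are disjoint and $\bZ(A_n)\subset Q_n$. Since the cells cover $\Omega$, it follows that $A_n=\{\bZ\in Q_n\}$.
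\end{proof}

\subsection{Proof of Theorem \ref{thm_multidev}}\label{sec_proof_multidev}
\begin{proof}
Label the cells so that $0=w_1<\dots<w_N$. No reshuffle strictly raises the left-hand side of every constraint \eqref{eqn_ica}, or we would have an optimal contract with no binding constraint. Lemma \ref{lem_sort}, with $v_n=u(w_n)$ and $\bY=\bZ$, gives \eqref{eqn_sorted} with $Z_{\bl}$ in place of $Z$. Step three now applies to $Z_{\bl}$, and $\widehat z_N\leq\sum_a\lambda_a<\infty$.
\end{proof}

\section{Other Results}\label{sec_online}
\subsection{Lagrange Multipliers}\label{sec_multipliers}
LY interpret their theorems as saying that likelihood ratios, weighted by Lagrange multipliers, are sorted in the direction of the agents' utilities. When utilities are differentiable, this follows by adding wage changes to the set $G$ in the proof of Lemma \ref{lem_sort}.

To cover all three models, write $v_{i,n}=u_i(w_{i,n})$ and index the incentive constraints by $d$. Constraint $d$ belongs to agent $i(d)$ and reads $\sum_n v_{i(d),n}\int_{A_n}Z_d\,dP\geq c_d$, where $c_d>0$.

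\begin{prop}\label{prop_multipliers}
Suppose Assumption \ref{assm_mc} holds and $u_i'>0$ on $(0,\infty)$ for all $i$. For any optimal contract there are weights $\lambda_d\geq0$, equal to zero on slack constraints, such that the variables $S_i=\sum_{d:\,i(d)=i}\lambda_dZ_d$ satisfy:
\begin{enumerate}[(i)]
\item $u_i'(w_{i,n})\,\E[S_i\mid A_n]=1$ whenever $w_{i,n}>0$;
\item $\sum_i(v_{i,k}-v_{i,j})\bigl(S_i(\omega'')-S_i(\omega')\bigr)\geq0$ for all $j,k$, $\omega'\in A_j$ and $\omega''\in A_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Use one coordinate for each binding constraint, and a last coordinate for the saving in expected wages. For $j\neq k$, let $\bY^{jk}$ have coordinates $(v_{i(d),k}-v_{i(d),j})Z_d$. Let $G$ consist of two kinds of vectors:
\begin{itemize}
\item $(x-y,0)$, where for some $j\neq k$ both $A_j\cap\{\bY^{jk}\geq x\}$ and $A_k\cap\{\bY^{jk}\leq y\}$ have positive probability;
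\item $\pm(b^{i,n},-1)$, where $w_{i,n}>0$ and $b^{i,n}_d=1_{\{i(d)=i\}}\,u_i'(w_{i,n})\,\E[Z_d\mid A_n]$.
\end{itemize}
Suppose a convex combination $g=\sum_l\alpha_lg_l$ of these is $\gg0$. For each term of the first kind, swap subsets of probability $\epsilon\alpha_l$, all disjoint. Then, for each term of the second kind, change $w_{i,n}$ by $\pm\epsilon\alpha_l/\pi_n$. The integrals of $Z_d$ over the new cells converge to those over the old ones as $\epsilon\to0$, so the vector of gains is at least $\epsilon g+o(\epsilon)$. For small $\epsilon$, wages remain nonnegative and slack constraints remain slack. We obtain a cheaper feasible contract, which is impossible.

Separation thus gives a nonzero $(\bl,\lambda_0)\geq0$ whose inner product with every point of $G$ is nonpositive. Give slack constraints weight zero. Part (ii) follows as in the last paragraph of the proof of Lemma \ref{lem_sort}. The vectors of the second kind give $u_i'(w_{i,n})\E[S_i\mid A_n]=\lambda_0$ whenever $w_{i,n}>0$. If $\lambda_0=0$, then $\sum_d\lambda_dc_d=\sum_{i,n}v_{i,n}\int_{A_n}S_i\,dP=0$, so $\bl=0$ as well. Hence $\lambda_0>0$, and dividing by it gives (i).
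\end{proof}

\subsection{Ties}\label{sec_ties}
The next example shows that the conditions on ties in Theorems \ref{thm_multiagent} and \ref{thm_multidev} cannot be replaced by the absence of point masses in $\bZ$ and its coordinates.

\begin{example}
Let $K=2$ and $u(w)=w/(1+w)$, and let $h$ be the logarithm of the number of cells. Let $X$ be uniform on $[-1/2,1/2]$ with probability $1/2$, and equal to each of $\pm1/4$ with probability $1/4$. Put $c=\E\max\{X-1/4,0\}=1/64$. Let $\xi$ be independent of $X$ and uniform on $[-c/2,c/2]$. Realize $(X,\xi)$ on $\Omega=\R^2$, under a positive density $p$, so that its range is $[-1/2,1/2]\times[-c/2,c/2]$. Define
\[
Z_1=X+\xi,\qquad Z_2=X-\xi.
\]
Then $(1-Z_1)p$ and $(1-Z_2)p$ are positive densities. Let them describe two deviations, each saving effort cost $c$. The deviations belong either to two agents with utility $u$ (take any positive density $p_{00}$) or to a single agent. Each $Z_i$ is atomless with a compact interval as its range, and $\bZ$ is atomless with a solid parallelogram as its range. The hypotheses of LY's Theorems 3 and 5 therefore hold.

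Any feasible contract has two cells, so only wages matter. Let $A$ be the cell that pays more to the agent who has deviation 1. Write $m_i=\int_AZ_i\,dP$ and $m=(m_1+m_2)/2=\int_AX\,dP$. Constraint $i$ reads $\Delta_im_i\geq c$, where $\Delta_i<1$ is the relevant agent's utility on $A$ minus his utility off $A$. Thus $m_1>c$. Since $|m_1-m_2|\leq c$, we get $m_2>0$ and hence $m_2>c$. Constraint $i$ then requires a wage on $A$ of at least $u^{-1}(c/m_i)=c/(m_i-c)$. By convexity, the expected wage per agent is at least
\[
P(A)\,\frac{c}{m-c}\geq 4c=\frac1{16},
\]
where the inequality holds because $m-P(A)/4=\int_A(X-1/4)\,dP\leq c$.

Now pay $1/4$ on
\[
A^*=\{X>1/4\}\cup\{X=1/4,\ |\xi|>c/4\}
\]
and zero elsewhere. Here $P(A^*)=1/4$, $m_1=m_2=5/64$ and $u(1/4)=1/5$. Both constraints hold and the expected wage per agent is $1/16$, so this contract is optimal in both models.

On $\{X=1/4\}$, the vector $\bZ$ is uniform on a segment, and $A^*$ contains the two outer quarters of that segment but not its middle half. Whatever null set is removed, $A^*$ is therefore neither $\bZ$-convex nor of the form $\{Z_{\bl}\in J\}$ for any $\bl$ and any interval $J$.
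\end{example}

\end{document}
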